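\documentclass[11pt,a4paper]{article}

\usepackage{indentfirst}
\usepackage{mathrsfs}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{\bf A short proof of global existence for complex valued semi-linear heat equations in $E^s_\sigma$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chen, Wang and Wang proved that the equation $\partial_t u-\Delta u=u^m$ has a unique global solution for initial data of any size in the super-critical space $E^s_\sigma$, $s<0$, provided that their Fourier transforms are supported in the first octant away from the origin. We give a short proof of their theorem, including the small data result at critical regularity, the two ill-posedness assertions and the error bound $C^j/(j!)^2$ for the iteration. The proof rests on a pointwise bound for the Fourier transform and one application of the Cauchy--Schwarz inequality. The nonlinearity is not decomposed in frequency, and the solution is not rescaled.
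\end{abstract}

\section{Introduction}

For $s,\sigma\in\mathbb{R}$, the space $E^s_\sigma=E^s_\sigma(\mathbb{R}^d)$ is defined by the norm
$$
\|f\|_{E^s_\sigma}=\big\|\langle\xi\rangle^\sigma 2^{s|\xi|}\widehat f(\xi)\big\|_{2},\qquad |\xi|=|\xi(1)|+\dots+|\xi(d)|.
$$
We write $E^s=E^s_0$, and note that $E^0_\sigma=H^\sigma$. When $s<0$, the function $\widehat f$ may grow exponentially and $E^s_\sigma$ contains every Sobolev space $H^r$. Its elements then lie in the dual of a Gelfand--Shilov space (see \cite{CWW}), but we shall only need their Fourier transforms.

Our subject is the semi-linear heat equation (SLH)
\begin{equation}\label{model}
\partial_t u-\Delta u=u^m,\qquad u(0,x)=u_0(x),
\end{equation}
with $u$ complex valued and $m\geq2$ an integer. Its scaling critical Sobolev index is
$$
\sigma_c=\frac d2-\frac{2}{m-1}.
$$

For real valued data, the study of blowup and of small global solutions goes back to Fujita \cite{Fu}, Weissler \cite{We} and Giga \cite{Gi}. Molinet, Ribaud and Youssfi \cite{MRY} proved ill-posedness in rough Sobolev spaces. Bounded complex valued solutions for $m=2$ were studied by Guo, Ninomiya, Shimojo and Yanagida \cite{GNSY}.

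Following work of Feichtinger, Gr\"ochenig, Li and Wang \cite{FGLW} on the Navier--Stokes equation, Chen, Wang and Wang \cite[Theorem 2.1]{CWW} solved \eqref{model} globally for large data in $E^s_\sigma$ with Fourier support in the first octant. They prove a multi-linear estimate by frequency-uniform decomposition, treating five ranges of $\sigma$, and then use two scaling lemmas to pass from small data to large data. Related theorems hold for nonlocal Schr\"odinger equations \cite{CLW} and for damped evolution equations \cite{CR}. Nakanishi and Wang \cite{NW} treat very general equations, and give a simple argument for data with locally integrable Fourier transform. The bound stated there allows growth in time and faster than exponential growth in frequency, so it does not give the theorem of \cite{CWW}.

We reprove all parts of that theorem from three observations.
\begin{itemize}
\item On the octant, the weight $2^{s|\xi|}$ passes through convolutions without loss. The constant in the nonlinear estimate is therefore independent of $s$, and a large datum becomes small when we lower $s$.
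\item The function $\sup_t(1+t|\xi|_2^2)^2|\widehat u(t,\xi)|$, where $|\xi|_2$ is the Euclidean norm, controls every space-time norm in the theorem. Duhamel's formula acts on it as a convolution followed by division by $|\xi|_2^2$. This removes the time variable from the problem.
\item Frequencies in the octant cannot cancel. Hence the remaining convolution inequality follows from Cauchy--Schwarz, for all $\sigma\geq\sigma_c$ at once.
\end{itemize}

The individual tools are known. Pointwise Fourier majorants were used by Le Jan and Sznitman \cite{LS} and by Bhattacharya et al.\ \cite{BCD}, and a supremum in time inside the frequency norm appears in \cite{NW}. Frequency sets that are closed under addition and avoid the origin occur in \cite{GIMS}. The factorization of $2^{s|\xi|}$ underlies \cite{FGLW,CWW} and is explicit in \cite{CLW}. The use of Cauchy--Schwarz for weighted convolutions is standard, see \cite{Ta}, and Montgomery-Smith \cite{MS} derived lower bounds from positivity of the Fourier transform. Our test data in Step 3 below are adapted from \cite{CWW}, and the support observation in Step 4 is taken from there. No result of these papers is used in the proof.

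\subsection{Notations and preliminaries}

The Fourier transform is normalized so that $\widehat{fg}=\widehat f*\widehat g$, and $f^{*m}$ is the $m$-fold convolution of $f$ in $\xi$. We have $|\xi|_2\leq|\xi|\leq\sqrt d\,|\xi|_2$, and we put $\langle\xi\rangle=(1+|\xi|_2^2)^{1/2}$. We write $A\lesssim B$ for $A\leq CB$, and $A\sim B$ if also $B\lesssim A$. With $Q_k=k+[0,1)^d$, the resolution spaces of \cite{CWW} are given by
$$
\|u\|_{\widetilde L^\gamma(0,\infty;E^{s,\sigma}_{2,2})}
=\Big(\sum_{k\in\mathbb{Z}^d}2^{2s|k|}\langle k\rangle^{2\sigma}\|\widehat u\|^2_{L^\gamma_tL^2_\xi(\mathbb{R}_+\times Q_k)}\Big)^{1/2}.
$$
Put
$$
\mathbb{R}^d_I=[0,\infty)^d,\qquad \Gamma_r=\{\xi\in\mathbb{R}^d_I:|\xi|\geq r\},\qquad B_R=\{\xi\in\mathbb{R}^d:|\xi|\leq R\}.
$$
On $\mathbb{R}^d_I$ we have $|\xi+\eta|=|\xi|+|\eta|$. Hence $\Gamma_r+\Gamma_{r'}\subset\Gamma_{r+r'}$, and locally integrable functions $f,g$ supported in $\mathbb{R}^d_I$ satisfy
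\begin{align}
\|f*g\|_{L^1(B_R)}&\leq\|f\|_{L^1(B_R)}\|g\|_{L^1(B_R)},\label{local}\\
2^{s|\xi|}(f*g)&=(2^{s|\xi|}f)*(2^{s|\xi|}g).\label{character}
\end{align}

The integral form of \eqref{model} is
\begin{equation}\label{integral}
u(t)=e^{t\Delta}u_0+\int_0^te^{(t-\tau)\Delta}u(\tau)^m\,d\tau .
\end{equation}
In terms of $v=\widehat u$ and $v_0=\widehat u_0$ it reads $v=\mathcal Tv$, where
\begin{gather*}
\mathcal Tv=Sv_0+\mathcal N(v,\dots,v),\qquad Sv_0(t,\xi)=e^{-t|\xi|_2^2}v_0(\xi),\\
\mathcal N(v_1,\dots,v_m)(t,\xi)=\int_0^te^{-(t-\tau)|\xi|_2^2}(v_1*\dots*v_m)(\tau,\xi)\,d\tau .
\end{gather*}
As in \cite[Section 2.1]{CWW}, the support condition is imposed on solutions as well as on data. By \eqref{local}, it gives a meaning to $u^m$.

\begin{definition}\label{defsol}
Let $v_0$ be supported in $\mathbb{R}^d_I$. We call $u$ a \emph{solution} on $[0,T]$ if $v=\widehat u$ is supported in $\mathbb{R}^d_I$, belongs to $L^m(0,T;L^1(B_R))$ for every $R$, and satisfies $v=\mathcal Tv$ almost everywhere. It is \emph{global} if this holds for every $T<\infty$.
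\end{definition}

Section \ref{main} contains the statement of the theorem, three lemmas and the proof. The further theorems of \cite{CWW}, on data with no gap at the origin, on $e^u-1$ and on $E^s_{2,1}$, are not treated here.

\section{SLH in $E^s_\sigma$}\label{main}

Supports are closed, so ${\rm supp}\,\widehat u_0\subset\mathbb{R}^d_I\setminus\{0\}$ means that ${\rm supp}\,\widehat u_0\subset\Gamma_\varepsilon$ for some $\varepsilon\in(0,1]$. Let $E^0_{\sigma,+}$ be the set of such $u_0$ in $H^\sigma$, and put $\kappa=\max(0,-\sigma_c)$.

\begin{thm}[Chen, Wang and Wang]\label{thm}
Let $d\geq1$, $m\geq2$, $s\leq0$, $\sigma\geq\sigma_c$ and $0<\varepsilon\leq1$. Let $u_0\in E^s_\sigma$ with ${\rm supp}\,\widehat u_0\subset\Gamma_\varepsilon$.
\begin{itemize}
\item[\rm(i)] If $s<0$, then \eqref{integral} has a unique global solution, and for some $s_0\leq s$ it satisfies
\begin{equation}\label{spaces}
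u\in C([0,\infty);E^{s_0}_\sigma)\cap\widetilde L^\gamma(0,\infty;E^{s_0,\sigma+2/\gamma}_{2,2})\quad\text{for all }1\leq\gamma\leq\infty .
\end{equation}
The octant cannot be replaced by $\mathbb{R}^d_I\cup(-\mathbb{R}^d_I)$. Indeed, for every $t>0$ and every $s_0\leq s$, there are bounded continuous functions $u_N$ solving \eqref{integral} on $[0,t]$, with data Fourier supported in this union, such that for large $N$
\begin{equation}\label{holder}
\|u_N(0)\|_{E^s_\sigma}\lesssim N^\sigma2^{sdN},\qquad \|u_N(t)\|_{E^{s_0}_\sigma}\gtrsim N^{-2}.
\end{equation}
So the solution map from $E^s_\sigma$ into $E^{s_0}_\sigma$ is not differentiable at $0$, and in particular is not $C^m$.

\item[\rm(ii)] If $s=0$ and $\|u_0\|_{H^\sigma}\leq c\,\varepsilon^\kappa$, where $c=c(d,m,\sigma)>0$, then \eqref{integral} has a unique global solution, and \eqref{spaces} holds with $s_0=0$. The condition $\sigma\geq\sigma_c$ is optimal. For $\sigma<\sigma_c$ and any $T>0$, the solution map from $E^0_{\sigma,+}$ into $L^\infty(0,T;H^\sigma)$ is not bounded on any neighborhood of $0$, and in particular is not $C^m$.

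\item[\rm(iii)] In case {\rm(i)}, let $u^{(0)}=0$ and
$$
u^{(j+1)}(t)=e^{t\Delta}u_0+\int_0^te^{(t-\tau)\Delta}u^{(j)}(\tau)^m\,d\tau .
$$
For every $\tilde s_0<s_0$ there is $C>1$ such that
$$
\|u^{(j)}(t)-u(t)\|_{E^{\tilde s_0}}\leq\frac{C^j}{(j!)^2},\qquad t\geq0,\ j\geq1 .
$$
\end{itemize}
\end{thm}

We add some comments on how this statement compares with the one in \cite{CWW}.
\begin{itemize}
\item[(a)] The spaces listed there are the cases $\gamma=1,m,\infty$ of \eqref{spaces}. Since $B_R$ meets finitely many cubes $Q_k$, the spaces with $\gamma\geq m$ have the integrability required in Definition \ref{defsol}. Our uniqueness assertion therefore contains theirs.
\item[(b)] The smallness threshold in (ii) depends on $\varepsilon$ in \cite{CWW} too. Ours is independent of $\varepsilon$ when $\sigma_c\geq0$. In (i) one can take
$$
s_0=s-\varepsilon^{-1}\log_2\big(1+C\varepsilon^{-\kappa}\|u_0\|_{E^s_\sigma}\big),\qquad C=C(d,m,\sigma),
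$$
and $s_0=s$ for small data.
\item[(c)] The failure of $C^m$ is obtained in \cite{CWW} from lower bounds for the term of degree $m$ in the iteration. Step 3 proves such bounds as well, and transfers them to the solution itself.
\end{itemize}

\subsection{Linear and multi-linear estimates}

For a measurable function $v$ on $\mathbb{R}_+\times\mathbb{R}^d$, define
$$
v^\sharp(\xi)=\operatorname*{ess\,sup}_{t>0}\ (1+t|\xi|_2^2)^2\,|v(t,\xi)| .
$$

\begin{lemma}\label{time}
We have $(Sv_0)^\sharp\leq2|v_0|$ and
\begin{equation}\label{pointwise}
\mathcal N(v_1,\dots,v_m)^\sharp\leq5m^4\,|\xi|_2^{-2}\,\big(v_1^\sharp*\dots*v_m^\sharp\big).
\end{equation}
\end{lemma}

\begin{proof}
The first bound holds because $(1+r)^2e^{-r}\leq2$ for $r\geq0$. For the second, put $a=|\xi|_2^2$. If $\xi=\xi_1+\dots+\xi_m$, then $|\xi_i|_2^2\geq a/m^2$ for some $i$. Hence, for almost every $\tau$,
\begin{equation}\label{product}
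|(v_1*\dots*v_m)(\tau,\xi)|\leq m^4(1+\tau a)^{-2}\,(v_1^\sharp*\dots*v_m^\sharp)(\xi).
\end{equation}
Since $1+ta\leq(1+\tau a)(1+(t-\tau)a)$ for $0\leq\tau\leq t$,
$$
(1+ta)^2\int_0^t\frac{e^{-(t-\tau)a}}{(1+\tau a)^2}\,d\tau\leq\frac1a\int_0^\infty(1+r)^2e^{-r}dr=\frac5a .\qedhere
$$
\end{proof}

For $\sigma\geq\sigma_c$ and $s_0\in\mathbb{R}$, we use the weights
$$
w(\xi)=|\xi|^{\sigma_c}\langle\xi\rangle^{\sigma-\sigma_c},\qquad W(\xi)=2^{s_0|\xi|}w(\xi).
$$

\begin{lemma}\label{conv}
If $f_1,\dots,f_m\geq0$ are supported in $\mathbb{R}^d_I$, then
$$
\big\|W|\xi|_2^{-2}(f_1*\dots*f_m)\big\|_2\leq C\prod_{i=1}^m\|Wf_i\|_2,
$$
where $C$ depends on $d,m,\sigma$ but not on $s_0$.
\end{lemma}

\begin{proof}
By \eqref{character} we may assume $s_0=0$. Put $\omega=w^{-2}\chi_{\mathbb{R}^d_I}$. Cauchy--Schwarz gives
$$
(f_1*\dots*f_m)^2\leq\omega^{*m}\cdot\big((wf_1)^2*\dots*(wf_m)^2\big),
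$$
and the last factor has integral $\prod_i\|wf_i\|_2^2$. So it suffices to show that $\omega^{*m}\lesssim|\xi|^4\omega$.

Let $\xi=\xi_1+\dots+\xi_m$ with all $\xi_i\in\mathbb{R}^d_I$. Then $|\xi_i|\leq|\xi|$ for every $i$. The largest $\xi_i$ satisfies $|\xi_i|\geq|\xi|/m$, so $\omega(\xi_i)\lesssim\omega(\xi)$ for that $i$. We integrate in the other $m-1$ variables, using $\omega(\eta)\leq|\eta|^{-2\sigma_c}$ and $d-2\sigma_c=4/(m-1)>0$. This gives
$$
\omega^{*m}(\xi)\lesssim\omega(\xi)\Big(\int_{|\eta|\leq|\xi|}|\eta|^{-2\sigma_c}d\eta\Big)^{m-1}\lesssim\omega(\xi)\,|\xi|^4 .\qedhere
$$
\end{proof}

Let $X$ be the space of measurable functions $v(t,\xi)$ that vanish for $\xi\notin\Gamma_\varepsilon$ and satisfy
$$
\|v\|_X:=\|Wv^\sharp\|_2<\infty .
$$
It is a weighted $L^2_\xi L^\infty_t$ space, hence a Banach space. As $\Gamma_\varepsilon$ is closed under addition, the two lemmas show that $\mathcal N$ maps $X^m$ into $X$, with
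\begin{equation}\label{multi}
\|\mathcal N(v_1,\dots,v_m)\|_X\leq K\prod_{i=1}^m\|v_i\|_X,\qquad K=K(d,m,\sigma).
\end{equation}
We also note that
\begin{equation}\label{compare}
\varepsilon/2\leq|\xi|/\langle\xi\rangle\leq\sqrt d\quad\text{on }\Gamma_\varepsilon .
\end{equation}

\begin{lemma}\label{embed}
If $v\in X$ is continuous in $t\geq0$ for almost every $\xi$, then $u=\mathscr F^{-1}v$ satisfies \eqref{spaces}.
\end{lemma}

\begin{proof}
Constants here may depend on $\varepsilon$ and $s_0$. By \eqref{compare}, on $Q_k\cap\Gamma_\varepsilon$ we have $|\xi|_2^2\geq c\langle k\rangle^2$ and $W\sim2^{s_0|\xi|}\langle\xi\rangle^\sigma\sim2^{s_0|k|}\langle k\rangle^\sigma$. Thus
$$
\|v\|_{L^\gamma_tL^2_\xi(\mathbb{R}_+\times Q_k)}\leq\big\|(1+ct\langle k\rangle^2)^{-2}\big\|_{L^\gamma_t}\|v^\sharp\|_{L^2(Q_k)}\lesssim\langle k\rangle^{-2/\gamma}\|v^\sharp\|_{L^2(Q_k)} .
$$
Multiplying by $2^{s_0|k|}\langle k\rangle^{\sigma+2/\gamma}$ and taking the $\ell^2$ norm bounds the $\widetilde L^\gamma$ norm by $C\|v\|_X$. Continuity in $E^{s_0}_\sigma$ follows from $|v(t,\xi)|\leq v^\sharp(\xi)$ and dominated convergence.
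\end{proof}

\subsection{Proof of Theorem \ref{thm}}

{\it Step 1. Existence in {\rm(i)} and {\rm(ii)}.} Define $\delta=\delta(d,m,\sigma)>0$ by $mK(4\delta)^{m-1}=1/2$. By \eqref{compare}, for any $s_0\leq s$,
$$
\|Wv_0\|_2\leq C(d,m)\,\varepsilon^{-\kappa}\,2^{(s_0-s)\varepsilon}\|u_0\|_{E^s_\sigma}.
$$
In case (i), choose $s_0$ so negative that the right side is at most $\delta$. In case (ii), this holds with $s_0=0$ once $c$ is small enough.

Let $\mathcal D=\{v\in X:\|v\|_X\leq4\delta\}$. By Lemma \ref{time} and \eqref{multi}, for $v,v'\in\mathcal D$,
$$
\|\mathcal Tv\|_X\leq2\delta+K(4\delta)^m\leq4\delta,\qquad\|\mathcal Tv-\mathcal Tv'\|_X\leq\tfrac12\|v-v'\|_X .
$$
Hence the iterates $v^j:=\mathcal T^j0=\widehat{u^{(j)}}$ stay in $\mathcal D$ and converge to a fixed point $v$.

For $z\in X$, Lemma \ref{conv} shows that $(z^\sharp)^{*m}$ is finite almost everywhere. By \eqref{product}, $\mathcal Tz$ is then continuous in $t$ for almost every $\xi$. This applies to $v=\mathcal Tv$ and to every $v^j$, and Lemma \ref{embed} gives \eqref{spaces}.

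\medskip

{\it Step 2. Uniqueness.} Let $v,v'$ be the Fourier transforms of two solutions on $[0,T]$ with the same datum. Fix $R$ and put
$$
h(t)=\|v(t)-v'(t)\|_{L^1(B_R)},\qquad b(t)=m\big(\|v(t)\|_{L^1(B_R)}+\|v'(t)\|_{L^1(B_R)}\big)^{m-1}.
$$
Both $b$ and $bh$ are integrable on $(0,T)$, and \eqref{local} gives $h(t)\leq\int_0^tb(\tau)h(\tau)\,d\tau$ for almost every $t$. By Gronwall's inequality $h=0$. Since $R$ is arbitrary, $v=v'$.

\medskip

{\it Step 3. Ill-posedness.} Let $v_0\geq0$ be supported in $B_R$, not necessarily in the octant. Denote by $A(v_0)=\mathcal N(Sv_0,\dots,Sv_0)$ the term of degree $m$ in the iteration. For $\tau\leq R^{-2}$ we have $Sv_0(\tau)\geq e^{-1}v_0$, so
\begin{equation}\label{lower}
A(v_0)(t,\xi)\geq e^{-m}R^{-2}e^{-t|\xi|_2^2}\,v_0^{*m}(\xi),\qquad t\geq R^{-2}.
\end{equation}
All iterates $\mathcal T^j0$ are nonnegative. If they converge to a fixed point $v$, then $v\geq0$. The equation then gives $v\geq Sv_0$, and using it once more,
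\begin{equation}\label{dominate}
v\geq A(v_0).
\end{equation}

First let $\sigma<\sigma_c$. For $N\geq2$ take
$$
v_0(\xi)=\alpha_N\,\chi_{[1,2]^d}(\xi/N),\qquad\alpha_N=\frac{N^{-\sigma-d/2}}{\log N},\qquad R=2dN .
$$
Then $u_0\in E^0_{\sigma,+}$ and $\|u_0\|_{H^\sigma}\sim1/\log N\to0$. Also $u_0\in E^{-1}_{\sigma_c}$, so by Steps 1 and 2 its only solution is the limit of the iterates, and \eqref{dominate} holds. We have
$$
v_0^{*m}(\xi)=\alpha_N^mN^{d(m-1)}\psi(\xi/N),\qquad\psi=\chi_{[1,2]^d}^{*m},\qquad{\rm supp}\,\psi=[m,2m]^d .
$$
For $R^{-2}\leq t\leq2R^{-2}$, the exponential in \eqref{lower} is at least $e^{-2m^2}$ on the support of $v_0^{*m}$. For these $t$,
$$
\|u(t)\|_{H^\sigma}\geq\|\langle\xi\rangle^\sigma A(v_0)(t)\|_2\gtrsim\alpha_N^mN^{d(m-1)-2+\sigma+d/2}=\frac{N^{(m-1)(\sigma_c-\sigma)}}{(\log N)^m},
$$
where the left side may be infinite. The right side tends to infinity and $R^{-2}\to0$. This proves the optimality in (ii).

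Next let $s<0$. With $Q=[0,1]^d$, $\mathbf e=(1,\dots,1)$ and $N\geq2$, put
$$
g_N=\chi_{Q+(m-1)N\mathbf e}+\chi_{Q-N\mathbf e}.
$$
This function is supported in $\mathbb{R}^d_I\cup(-\mathbb{R}^d_I)$ and in $B_{dmN}$, and
$$
\|g_N\|_1=2,\qquad\|\mathscr F^{-1}g_N\|_{E^s_\sigma}\lesssim N^\sigma2^{sdN},\qquad g_N^{*m}\geq\chi_Q^{*m}.
$$
The last inequality comes from convolving the first cube with $m-1$ copies of the second.

Fix $t>0$, choose $\beta>0$ with $mt(4\beta)^{m-1}\leq1/2$, and take $v_0=\beta g_N$. Since $L^1$ is a convolution algebra, $\mathcal T$ is a contraction on the ball of radius $4\beta$ in $C([0,t];L^1)$. Its fixed point is the Fourier transform of a bounded continuous solution $u_N$ of \eqref{integral}. By \eqref{lower} and \eqref{dominate}, for large $N$,
$$
\widehat u_N(t)\geq\beta^mA(g_N)(t)\geq c_t\,N^{-2}\chi_Q^{*m},
$$
with $c_t>0$ independent of $N$. This proves \eqref{holder}.

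The same bound gives a single bad datum. The function $\widehat\varphi=\sum_{N\geq2}2^{|s|N/2}g_N$ defines an element $\varphi\in E^s_\sigma$, and $A(\widehat\varphi)\geq2^{m|s|N/2}A(g_N)$ for every $N$. Letting $N\to\infty$ shows that $A(\widehat\varphi)(t,\xi)=+\infty$ for all $t>0$ and $\xi\in(0,m)^d$.

\medskip

{\it Step 4. The error estimate.} We return to $v,v^j\in\mathcal D$ from Step 1. By multi-linearity,
\begin{equation}\label{difference}
v-v^{j+1}=\sum_{l=0}^{m-1}\mathcal N\big(v-v^j,\underbrace{v,\dots,v}_{l},\underbrace{v^j,\dots,v^j}_{m-1-l}\big).
\end{equation}
By induction, $v-v^j$ vanishes outside $\Gamma_{(j+1)\varepsilon}$. In particular $|\xi|_2^{-2}\leq d\,\varepsilon^{-2}(j+1)^{-2}$ on the support of \eqref{difference}.

Put $\theta(\xi)=2^{\tilde s_0|\xi|}$ and $e_j=\|\theta\,(v-v^j)^\sharp\|_2$. As $\tilde s_0<s_0$, the quotient $\theta/W$ lies in $L^2(\Gamma_\varepsilon)\cap L^\infty(\Gamma_\varepsilon)$. Hence there is $M$ such that
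$$
\|\theta z^\sharp\|_1+\|\theta z^\sharp\|_2\leq M\qquad\text{for all }z\in\mathcal D .
$$
Apply \eqref{pointwise} to \eqref{difference}, distribute $\theta$ by \eqref{character}, and use Young's inequality with the first factor in $L^2$ and the others in $L^1$. We obtain
$$
e_{j+1}\leq\frac{C_1}{(j+1)^2}\,e_j,\qquad C_1=5m^5d\,\varepsilon^{-2}M^{m-1},\qquad e_0\leq M .
$$
Thus $e_j\leq MC_1^j/(j!)^2$. Since $v$ and $v^j$ are continuous in $t$ for almost every $\xi$, we have $\|u^{(j)}(t)-u(t)\|_{E^{\tilde s_0}}\leq e_j$ for every $t\geq0$. This gives (iii) with $C=(1+M)(1+C_1)$ and completes the proof. \hfill$\Box$

\end{document}
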